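\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\new}{new}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bN}{\mathbf N}
\newcommand{\bOm}{\mathbf\Omega}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Twisted splitting invariants and the factor $2$]
{On twisted splitting invariants and the factor $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
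Kottwitz and Shelstad defined a twisted splitting invariant, compared it
with the splitting invariant of the group of fixed points, and deduced a
formula for $\Delta_I^{\new}/\Delta_I$. We give a short proof of these
results. The comparison comes from a characterization of the splitting
cocycle that is inherited by the group of fixed points. No Levi subgroups
need to be classified, and nothing is computed outside $SL_2$.
\end{abstract}

\maketitle

\section{Introduction}

Waldspurger noticed that the twisted transfer factors of \cite{KS1} need a
correction when the restricted root system is not reduced. Kottwitz and
Shelstad \cite{KS2} showed how to put the correction into the term
$\Delta_I$, in a form that makes sense in every characteristic. Let $G$ be
quasi-split, semisimple and simply-connected, let $\theta$ preserve a
rational splitting, and let $T$ be a $\theta$-admissible maximal torus. The
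old term $\Delta_I$ is made from the Langlands--Shelstad splitting invariant
$\lambda(T^\theta)$ of the group $G^\theta$. The new term $\Delta_I^{\new}$
is made from a twisted invariant $\lambda(T,\theta)$, constructed inside $G$.
The main result on these invariants \cite[Proposition 3.5.2]{KS2} says that,
in characteristic $0$,
\[
\lambda_a(T^\theta)=\lambda_{\tilde a}(T,\theta)
\qquad\text{and}\qquad
\Delta_I^{\new}/\Delta_I=\prod_\beta\sgn_{F_\beta/F_{\pm\beta}}(2).
\]
Here $\tilde a$ is obtained from special $a$-data $a$ by halving the values
at divisible restricted roots, and $\beta$ runs over the symmetric Galois
orbits of divisible restricted roots that come from the endoscopic group.

The proof in \cite{KS2}, which is the only one we know of, compares the two
cocycles factor by factor. It uses Steinberg's description of the Levi
subgroup attached to a simple restricted root to reduce to types $A_1$ and
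$A_2$. The two liftings of the Weyl group are then compared by writing out
the adjoint representation $SL_2\to SL_3$, and the two systems of coroots by
a second computation in these types.

In this note one observation replaces all three steps. Let $e$ be the sum of
the root vectors in the splitting, let $X$ be a regular element of the Cartan
subalgebra, and let $\omega$ be in the Weyl group. Exactly one element $y$ of
the opposite unipotent group conjugates $e+\omega^{-1}X$ to $e+X$. The
component of $y$ in the normalizer of the torus, for the Bruhat
decomposition, is the lifting of $\omega$ that Langlands and Shelstad attach
to the numbers $a_\alpha=1/\alpha(X)$. Since $G$ and $G^\theta$ have the same
$e$, they have the same $y$, and hence the same lifting. The factor $2$
appears only because $(2\beta)(X)=2\cdot\beta(X)$.

The ingredients have a history. The link between splitting invariants,
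$a$-data of the form $\alpha(X)$, and the Kostant section is due to Kottwitz
\cite[Theorem 5.1]{K}, who drew on calculations of Langlands \cite{L}. This
is the closest earlier work, and Lemma \ref{lem.y} is an elementary variant
of that link. The conjugation of $e+X$ that realizes a simple reflection is
familiar from birational Weyl group actions \cite{NY}; compare also the Miura
variety of \cite{GK}. Lemma \ref{lem.mult} condenses computations in
\cite[\S\S2.1, 2.3]{LS}, Lemma \ref{lem.h} is Steinberg's \cite{St}, and
Lemma \ref{lem.b} follows the method of \cite[\S3.2]{LS}, as does
\cite[Lemma 3.4.1]{KS2}. What we add is the use of the uniqueness of $y$ to
compare $G$ with $G^\theta$. All four lemmas are proved below. We assume only
standard structure theory, the facts about $G^\theta$ recalled in subsection
\ref{sub.St}, and local duality for tori.

Section \ref{sec.2} constructs $\lambda(T,\theta)$ over an arbitrary field as
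the class of a torsor, which makes its independence of choices automatic.
Section \ref{sec.3} proves the two formulas above, as Theorem \ref{thm.main}.
The sign conventions treated in \cite[\S\S4--5]{KS2} are a separate matter
and are not discussed here.

\section{Construction of the twisted splitting invariant}\label{sec.2}

\subsection{Liftings of the Weyl group}\label{sub.lift}
Let $k$ be a field, $\bar k$ a separable closure, and
$\Gamma=\Gal(\bar k/k)$. Groups and Lie algebras are identified with their
$\bar k$-points. In this subsection $G$ is any connected reductive $k$-group
with a $k$-splitting $(\bB,\bT,\{X_\alpha\})$. Write $\bN$ for the normalizer
of $\bT$, $\bOm$ for the Weyl group, and $\bU$, $\bU^-$ for the unipotent
radicals of $\bB$ and its opposite.

For a simple root $\alpha$ let $\xi_\alpha:SL_2\to G$ be the standard
homomorphism attached to $X_\alpha$. It restricts to $\alpha^\vee$ on the
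diagonal torus, and its differential sends
$\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$ to $X_\alpha$.
Put
\[
J(c)=\mat{0}{c}{-c^{-1}}{0}.
\]
The simple reflection $r_\alpha$ lifts to $n(r_\alpha)=\xi_\alpha(J(1))$.
Multiplying along a reduced expression gives a lifting $n(\omega)$ of any
$\omega\in\bOm$, independent of the expression \cite[\S9.3]{Sp}.

Call a function $a:R(G,\bT)\to\bar k^\times$ \emph{odd} if
$a_{-\alpha}=-a_\alpha$. For such $a$ put
$(a\omega)_\alpha=a_{\omega\alpha}$ and
\[
m(a,\omega)=\Bigl(\prod_{\alpha\in R(\omega)}a_\alpha^{\alpha^\vee}\Bigr)
n(\omega),
\qquad R(\omega)=\{\alpha>0:\omega^{-1}\alpha<0\}.
\]
Thus $m(a,r_\alpha)=\xi_\alpha(J(a_\alpha))$.

\begin{lemma}\label{lem.mult}
For all $\omega,\omega'\in\bOm$ we have
$m(a,\omega\omega')=m(a,\omega)\,m(a\omega,\omega')$.
\end{lemma}

\begin{proof}
By induction on the length of $\omega'$ we may take $\omega'=r=r_\alpha$
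simple. If $\omega\alpha>0$, then $n(\omega r)=n(\omega)n(r)$ and
$R(\omega r)=R(\omega)\sqcup\{\omega\alpha\}$, and the formula follows. If
$\omega\alpha<0$, the first case gives
$m(a,\omega)=m(a,\omega r)\,m(a\omega r,r)$. The last factor is the inverse
of $m(a\omega,r)$, because $a$ is odd and $J(-c)=J(c)^{-1}$.
\end{proof}

\subsection{The invariant as a torsor}\label{sub.tors}
Now let $G$ be semisimple and simply-connected, and let $\theta$ be a
$k$-automorphism preserving the splitting. Then
$\theta(n(\omega))=n(\theta(\omega))$, and similarly for elements of
$\Gamma$. Let $T$ be a maximal $k$-torus that is \emph{$\theta$-admissible}:
$\theta$ preserves $T$ and some Borel subgroup $B\supset T$. The simple
coroots for $B$ form a basis of $X_*(T)$ permuted by $\theta$, so $T^\theta$
is a torus. Put
\[
\mathcal X=\{h\in G^\theta: h\bT h^{-1}=T\}.
\]

\begin{lemma}\label{lem.h}
Every $\theta$-stable Borel subgroup $B\supset T$ has the form
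$h\bB h^{-1}$ with $h\in\mathcal X$.
\end{lemma}

\begin{proof}
Both $T$ and $\bT$ split over $\bar k$. By the Bruhat decomposition
$B=g\bB g^{-1}$ with $g=u\,n(\omega)$, for a unique pair $\omega\in\bOm$,
$u\in\bU\cap\omega\bU^-\omega^{-1}$. By uniqueness $\theta$ fixes $\omega$
and $u$, hence $g$. Next, $g^{-1}Tg=v\bT v^{-1}$ for a unique $v\in\bU$, and
so $\theta$ fixes $v$ too. Take $h=gv$.
\end{proof}

Fix \emph{twisted $a$-data} for $T$, that is, an odd function $a$ on
$R(G,T)$ with $a_{\sigma\alpha}=\sigma(a_\alpha)$ for $\sigma\in\Gamma$ and
$a_{\theta\alpha}=a_\alpha$. For $h\in\mathcal X$ let $a^h$ be its transport
to $R(G,\bT)$, given by $a^h_\alpha=a_{\alpha\circ\Int(h^{-1})}$. Let
$\omega_T(\sigma)\in\bOm^\theta$ be the image of $h^{-1}\sigma(h)$, and put
\begin{equation}\label{eq.t}
t(\sigma)=h\,m(a^h,\omega_T(\sigma))\,\sigma(h)^{-1}.
\end{equation}
This is the cochain of \cite[\S2.3]{LS} and \cite[\S2.2]{KS2}. Indeed, the
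transport to $\bT$ of the action of $\sigma$ on $T$ is
$\omega_T(\sigma)\sigma$, and $\sigma$ preserves the positive roots of $\bT$.
Hence, when $R(G,T)$ is ordered by $B=h\bB h^{-1}$,
\begin{equation}\label{eq.inv}
\Int(h)\text{ carries }R(\omega_T(\sigma))\text{ to }
\{\alpha\in R(G,T):\alpha>0,\ \sigma^{-1}\alpha<0\},
\end{equation}
and this is the set of roots used there.

\begin{proposition}\label{prop.tors}
The cochain $t$ is a $1$-cocycle in $T^\theta$, and its class
$\lambda_a(T,\theta)\in H^1(k,T^\theta)$ does not depend on $B$ or $h$.
\end{proposition}

\begin{proof}
For $h\in\mathcal X$ and $\omega\in\bOm^\theta$ put
$h*\omega=h\,m(a^h,\omega)$. This lies in $\mathcal X$, since $\theta$
preserves $a^h$, $R(\omega)$ and $n(\omega)$. As $a^{h*\omega}=a^h\omega$,
Lemma \ref{lem.mult} says that $*$ is a right action of $\bOm^\theta$. It
commutes with left multiplication by $T^\theta$. For $h,h'\in\mathcal X$ the
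equation $h'=u\,(h*\omega)$ has exactly one solution
$(u,\omega)\in T^\theta\times\bOm^\theta$, with $\omega$ the image of
$h^{-1}h'$. Moreover $\sigma(h*\omega)=\sigma(h)*\sigma(\omega)$ for
$\sigma\in\Gamma$, because $\sigma(a^h_\alpha)=a^{\sigma(h)}_{\sigma\alpha}$.

Thus $\mathcal X/\bOm^\theta$ is a $T^\theta$-torsor with a compatible action
of $\Gamma$, and no choice enters its definition. Equation \eqref{eq.t} reads
$h*\omega_T(\sigma)=t(\sigma)\sigma(h)$. So $t(\sigma)$ is the element of
$T^\theta$ for which $[h]=t(\sigma)\,\sigma[h]$ in this torsor. It follows
that $t$ is a cocycle, and that replacing $[h]$ by $u[h]$ multiplies
$t(\sigma)$ by $u\sigma(u)^{-1}$.
\end{proof}

With $\theta=1$ the construction applies to any quasi-split connected
reductive group, and gives the Langlands--Shelstad invariant $\lambda_a(T)$.
By \eqref{eq.t}, the image of $\lambda_a(T,\theta)$ in $H^1(k,T)$ is
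$\lambda_a(T)$.

\section{Comparison with the group of fixed points}\label{sec.3}

\subsection{Review of restricted roots and of $G^\theta$}\label{sub.St}
We use the following results of Steinberg \cite{St}; see also
\cite[\S\S1.1, 1.3]{KS1}.
\begin{enumerate}
\item The restrictions $\alpha_{\res}$ to $\bT^\theta$ of the roots of $\bT$
form a root system, possibly non-reduced, with Weyl group $\bOm^\theta$. Its
positive and simple roots are the restrictions of those of $G$. The fibers of
$\alpha\mapsto\alpha_{\res}$ are the $\theta$-orbits.
\item In characteristic $0$ the group $G^\theta$ is connected and reductive,
$(\bB^\theta,\bT^\theta)$ is a Borel pair in it, and $R(G^\theta,\bT^\theta)$
is the set of indivisible restricted roots.
\end{enumerate}
Conjugation by $h\in\mathcal X$ gives the same statements for $T$. In
characteristic $0$ we give $G^\theta$, as in \cite{KS2}, the $k$-splitting
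whose simple root vectors are
$X_\beta=\sum_{\alpha_{\res}=\beta}X_\alpha$. Then the two groups share the
element
\begin{equation}\label{eq.e}
e=\sum_{\alpha\text{ simple}}X_\alpha=\sum_{\beta\text{ simple}}X_\beta .
\end{equation}

The divisible restricted roots are said to have \emph{type $R_3$}. By (1),
twisted $a$-data are the same as $a$-data on the restricted roots of $T$.
They are \emph{special} if $a_{2\beta}=a_\beta$ whenever $\beta$ and $2\beta$
are both restricted roots. Special $a$-data amount to $a$-data for
$(G^\theta,T^\theta)$.

\subsection{A characterization of the liftings}
In this subsection $k$ has characteristic $0$, $G$ is as in subsection
\ref{sub.lift}, and $e=\sum X_\alpha$. We use two standard properties of the
Bruhat decomposition \cite[\S8.3]{Sp}. The sets $\bU n\bU$, for $n\in\bN$,
are pairwise disjoint; and $\bU n\bU n'\bU=\bU nn'\bU$ when the lengths of
$n$ and $n'$ add.

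A regular element $X\in\Lie\bT$ defines an odd function
$a(X)_\alpha=1/\alpha(X)$. Note that $a(X)\omega=a(\omega^{-1}X)$.

\begin{lemma}\label{lem.y}
For regular $X\in\Lie\bT$ and $\omega\in\bOm$ there is a unique $y\in\bU^-$
such that
\[
\Ad(y)(e+\omega^{-1}X)=e+X,
\]
and this element lies in $\bU\,m(a(X),\omega)\,\bU$.
\end{lemma}

\begin{proof}
Two solutions differ by an element $\exp Y$, with $Y\in\Lie\bU^-$, that fixes
$e+X$. Then $[e+X,Y]=0$. If $Y\ne0$, choose a root $\gamma$ of least height
with $Y_\gamma\neq0$. Bracketing with $e$ raises heights, so the
$\gamma$-component of $[e+X,Y]$ is $\gamma(X)Y_\gamma\neq0$. This
contradiction proves uniqueness.

Suppose that $\omega=r_\alpha$ is simple, and put $c=\alpha(X)$. We have
\begin{gather*}
\mat{1}{0}{-c}{1}\mat{-c/2}{1}{0}{c/2}
=\mat{c/2}{1}{0}{-c/2}\mat{1}{0}{-c}{1},\\
\mat{1}{0}{-c}{1}=\mat{1}{-1/c}{0}{1}\,J(1/c)\,\mat{1}{-1/c}{0}{1}.
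\end{gather*}
Let $y=\xi_\alpha\left[\begin{smallmatrix}1&0\\-c&1\end{smallmatrix}\right]$.
It fixes the kernel of $\alpha$ in $\Lie\bT$. It also fixes $X_{\alpha'}$ for
each simple $\alpha'\ne\alpha$, since $\alpha'-\alpha$ is not a root. So the
first identity shows that $y$ is a solution, and the second shows that it
lies in the stated double coset.

In general, denote the solution by $y(X,\omega)$ and use induction on length,
starting from $y(X,1)=1$. If $\omega=\omega_1r$ with $r$ simple and
$\omega_1$ shorter than $\omega$, then $y(X,\omega_1)\,y(\omega_1^{-1}X,r)$
is a solution for $\omega$. It lies in
\[
\bU\,m(a(X),\omega_1)\,\bU\,m(a(X)\omega_1,r)\,\bU
=\bU\,m(a(X),\omega)\,\bU,
\]
by Lemma \ref{lem.mult}.
\end{proof}

\subsection{Passage to $G^\theta$}
Return to $(G,\theta)$, still in characteristic $0$, and write $m'$ for the
function $m$ of the group $G^\theta$. An odd function $a$ on
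$R(G^\theta,\bT^\theta)$ gives an odd function $\tilde a$ on $R(G,\bT)$ by
the rule
\[
\tilde a_\alpha=a_\gamma/j\qquad
\text{if $\alpha_{\res}=j\gamma$, with $\gamma$ indivisible and
$j\in\{1,2\}$}.
\]

\begin{proposition}\label{prop.mm}
For every odd $a$ and every $\omega\in\bOm^\theta$ we have
$m'(a,\omega)=m(\tilde a,\omega)$.
\end{proposition}

\begin{proof}
The map $a\mapsto\tilde a$ commutes with $\bOm^\theta$. By Lemma
\ref{lem.mult} for both groups, we may therefore assume that $\omega$ is the
reflection in a simple root $\beta$ of $G^\theta$. The positive restricted
roots that it makes negative are multiples of $\beta$, so both sides depend
on $a$ only through $a_\beta$. Choose $X\in\Lie\bT^\theta$ regular for
$G^\theta$, and scale it so that $\beta(X)=1/a_\beta$. We may then assume
that $a_\gamma=1/\gamma(X)$ for all roots $\gamma$ of $G^\theta$. The element
$X$ is regular for $G$ too, and $\tilde a_\alpha=1/\alpha(X)$ for all roots
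$\alpha$ of $G$.

Let $y$ be the element given by Lemma \ref{lem.y} for $G^\theta$. It lies in
$\bU^-$ and in $\bU\,m'(a,\omega)\,\bU$. By \eqref{eq.e} it is also the
unique solution for $G$, so it lies in $\bU\,m(\tilde a,\omega)\,\bU$. Now
$m'(a,\omega)$ normalizes $\bT^\theta$, hence also its centralizer $\bT$.
Thus $m'(a,\omega)$ and $m(\tilde a,\omega)$ are elements of $\bN$ in the
same double coset of $\bU$, and they are equal.
\end{proof}

\begin{remark}
Taking $a_\gamma=1$ for $\gamma>0$ recovers \cite[Lemma 3.5.1]{KS2}. For
$SL_3$ this is the relation $n_3'=(\frac12)^{\alpha_3^\vee}n_3$ found in the
appendix of that paper.
\end{remark}

\subsection{Dependence of $\Delta_I^{\new}$ on $a$-data}
Here $k$ is a local field $F$, of any characteristic. For an $F$-torus $S$
the Tate--Nakayama pairing $\langle\cdot,\cdot\rangle$ between $H^1(F,S)$ and
$\pi_0(\hat S^\Gamma)$ is perfect and functorial in $S$ (see
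\cite[I.2]{M}). The endoscopic group $H$ enters only through a
$\Gamma$-fixed element $s=s_{T,\theta}$ of the torus dual to $T^\theta$. By
definition
\[
\Delta_I^{\new}(a)=\langle\lambda_a(T,\theta),s\rangle .
\]

For a restricted root $\beta$ of $T$ put
$\nu_\beta=\sum_{\alpha_{\res}=\beta}\alpha^\vee\in X_*(T^\theta)$, and view
it also as a character of the dual torus. A root $\beta$ of type $R_3$
\emph{comes from $H$} if $\nu_\beta(s)=-1$ \cite[\S3.4]{KS2}. Let $F_\beta$
and $F_{\pm\beta}$ be the fields of definition of $\beta$ and of
$\{\pm\beta\}$. The orbit $\Gamma\beta$ is \emph{symmetric} if it contains
$-\beta$. In that case $F_\beta/F_{\pm\beta}$ is quadratic, and
$\sgn_{F_\beta/F_{\pm\beta}}$ is the character of $F_{\pm\beta}^\times$ whose
kernel is the group of norms, which has index $2$.

\begin{lemma}\label{lem.b}
Let $a$ and $a'$ be twisted $a$-data, and put
$b_\beta=a'_\beta/a_\beta\in F_{\pm\beta}^\times$. Then
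\[
\Delta_I^{\new}(a')/\Delta_I^{\new}(a)
=\prod_\beta\sgn_{F_\beta/F_{\pm\beta}}(b_\beta),
\]
where $\beta$ runs over representatives of the symmetric orbits on which
$\nu_\beta(s)=-1$.
\end{lemma}

\begin{proof}
By \eqref{eq.t} and \eqref{eq.inv}, the quotient of the two cocycles is
\begin{equation}\label{eq.quot}
\sigma\longmapsto\prod_{\gamma>0,\ \sigma^{-1}\gamma<0}b_\gamma^{\nu_\gamma},
\end{equation}
with $\gamma$ running over restricted roots. We consider separately the part
of this product coming from each set $\mathcal O=\pm\Gamma\beta$. Define an
$F$-torus $S$ by the exact sequence
\[
1\to S\to\mathbb G_m^{\mathcal O}\to\mathbb G_m^{\mathcal O/\pm}\to1,
\qquad (z_\gamma)\mapsto(z_\gamma z_{-\gamma}),
\]
where $\Gamma$ acts by $\sigma(z)_{\sigma\gamma}=\sigma(z_\gamma)$. The map
$f:S\to T^\theta$ given by $f(z)=\prod_{\gamma>0}z_\gamma^{\nu_\gamma}$ is
defined over $F$, since its factors are unchanged by $\gamma\mapsto-\gamma$.

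The family $(b_\gamma)$ is an $F$-point of $\mathbb G_m^{\mathcal O/\pm}$.
Lift it to $z\in\mathbb G_m^{\mathcal O}$ by taking $z_\gamma=b_\gamma$ for
$\gamma>0$ and $z_\gamma=1$ for $\gamma<0$. For $\gamma>0$ the
$\gamma$-coordinate of the cocycle $z\sigma(z)^{-1}$ is $b_\gamma$ if
$\sigma^{-1}\gamma<0$, and is $1$ otherwise. So $f$ sends this cocycle to the
part of \eqref{eq.quot} coming from $\mathcal O$.

By Hilbert's Theorem 90, $H^1(F,S)$ is the cokernel of
$\mathbb G_m^{\mathcal O}(F)\to\mathbb G_m^{\mathcal O/\pm}(F)$. This is
trivial if $\Gamma\beta$ is not symmetric. If $\Gamma\beta$ is symmetric, it
is $F_{\pm\beta}^\times$ modulo norms from $F_\beta$, and our cocycle gives
the class of $b_\beta^{-1}$. In that case $X_*(S)$ has a basis whose elements
and their negatives form a single $\Gamma$-orbit, mapped by $f$ to the
$\nu_\gamma$. Hence $\hat S^\Gamma=\{\pm1\}$ and $\hat f(s)=\nu_\beta(s)$.
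A perfect pairing between two groups of order $2$ is $-1$ exactly when both
arguments are nontrivial. So $\mathcal O$ contributes
$\sgn_{F_\beta/F_{\pm\beta}}(b_\beta)$ if $\nu_\beta(s)=-1$, and $1$
otherwise.
\end{proof}

\subsection{The two comparison formulas}
Let $k$ have characteristic $0$, and fix special $a$-data $a$ for $T$. The
invariant $\lambda_a(T^\theta)$ is formed in $G^\theta$, with the splitting
of subsection \ref{sub.St}. When $k$ is a local field $F$, the term of
\cite{KS1} is $\Delta_I=\langle\lambda_a(T^\theta),s\rangle$, and we write
$\Delta_I^{\new}$ for $\Delta_I^{\new}(a)$.

\begin{theorem}[Kottwitz--Shelstad]\label{thm.main}
\hfill
\begin{enumerate}
\item Put $\tilde a_\beta=a_\beta/2$ for $\beta$ of type $R_3$, and
$\tilde a_\beta=a_\beta$ for all other restricted roots. Then
\[
\lambda_a(T^\theta)=\lambda_{\tilde a}(T,\theta).
\]
\item If $k$ is a local field $F$, then
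\[
\frac{\Delta_I^{\new}}{\Delta_I}=\prod_\beta\sgn_{F_\beta/F_{\pm\beta}}(2),
\]
where $\beta$ runs over representatives of the symmetric $\Gamma$-orbits of
restricted roots that have type $R_3$ and come from $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $h\in\mathcal X$. It lies in $G^\theta$ and conjugates $\bT^\theta$ to
$T^\theta$, so it serves to define both invariants, with the same elements
$\omega_T(\sigma)\in\bOm^\theta$. By \eqref{eq.t} the two cocycles are
\[
h\,m'(a^h,\omega_T(\sigma))\,\sigma(h)^{-1}
\quad\text{and}\quad
h\,m(\tilde a^h,\omega_T(\sigma))\,\sigma(h)^{-1}.
\]
Since $a$ is special, $\tilde a^h$ is obtained from $a^h$ by the rule
preceding Proposition \ref{prop.mm}. By that proposition the cocycles are
equal, which proves (1).

It follows that $\Delta_I=\Delta_I^{\new}(\tilde a)$. The ratio
$a_\beta/\tilde a_\beta$ is $2$ for $\beta$ of type $R_3$ and is $1$
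otherwise. Lemma \ref{lem.b} now gives (2).
\end{proof}

\end{document}
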